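\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\gh}{\widehat{\mathfrak g}}
\newcommand{\gt}{\widetilde{\mathfrak g}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pj}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\Gad}{G_{\rm ad}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}

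\title{The PRV conjecture for affine fusion rules\\ and a parity obstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We settle the Parthasarathy--Ranga Rao--Varadarajan conjecture for the fusion product of a simple Lie algebra at level $k$. It holds at all levels exactly in types $A$ and $C$. In types $B$, $D$ and $G_2$ it holds if and only if $k\not\equiv2 \pmod 4$. The failure comes from a sign character of a disconnected isotropy group, which is the mechanism found by Runkel and Suszek behind the parity rule of $\widehat{\mathfrak{su}}(2)_k$. For the classical algebras and $G_2$ we show that this sign is the only obstruction to coupling three extremal vectors by a conformal block. The blocks are built from level one, using rational covers of the sphere and triples of isotropic flags.
\end{abstract}

\tableofcontents

\section{Introduction}

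Let $\g$ be a complex simple Lie algebra with weight lattice $P$, coroot lattice $Q^\vee$, Weyl group $W$ and highest root $\theta$, and normalise the invariant form by $(\theta,\theta)=2$. At a positive integer level $k$, the integrable highest-weight modules $\cH_\lambda$ of the affine algebra $\gh$ are indexed by the set $P_+^k$ of dominant weights with $(\lambda,\theta)\le k$. Their fusion product is
\begin{equation}
[\lambda]\ast[\mu]=\sum_{\nu\in P_+^k}N_{\lambda\mu}^{\ \nu}\,[\nu]\,.
\end{equation}
The set $P_+^k$ is a fundamental domain for the unshifted action of $W\ltimes kQ^\vee$ on $P$. We write $\ov\xi\in P_+^k$ for the representative of $\xi\in P$.

The conjecture of Parthasarathy, Ranga Rao and Varadarajan \cite{PRV}, proved by Kumar \cite{Ku} and Mathieu \cite{Ma}, says that the tensor product $V_\lambda\otimes V_\mu$ of irreducible $\g$-modules contains the irreducible module with extremal weight $\lambda+w\mu$, for every $w\in W$. Its counterpart for fusion is the statement
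\begin{equation}\label{eq:prv}
[\,\ov{\lambda+w\mu}\,]\ \text{ appears in }\ [\lambda]\ast[\mu]\qquad\text{for all }\lambda,\mu\in P_+^k\text{ and }w\in W\,.
\end{equation}
In type $A$ this is a theorem of Belkale \cite{Bk}, see also the account in \cite{Bo1}; the fusion rules of that type now have a complete polyhedral description \cite{Fe}. For general $\g$, the conjecture is formulated by Boysal \cite{Bo2}. She verifies it when $\lambda\gg\mu$, meaning that $\lambda+\beta$ is dominant for all weights $\beta$ of $V_\mu$, and $\lambda+w\mu$ has level at most $k$. We know of no result beyond these. Our answer is

\begin{Thm}\label{thm:prv}
\begin{itemize}
\item[(i)] In types $A_n$ and $C_n$, statement \eqref{eq:prv} holds for every $k$.
\item[(ii)] In types $B_n$ $(n\ge3)$, $D_n$ $(n\ge4)$ and $G_2$, it holds if and only if $k\not\equiv2\pmod4$.
\item[(iii)] In types $F_4$, $E_6$, $E_7$ and $E_8$, it fails for $k=3$ and for every $k\equiv2\pmod4$.
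\end{itemize}
\end{Thm}

In all our counterexamples the finite Weyl group already moves $\lambda+w\mu$ into $P_+^k$. They are therefore independent of any convention for reflecting weights in the affine wall.

\medskip

The idea that leads to Theorem \ref{thm:prv} is due to Runkel and Suszek \cite{RS}. For ${\rm SU}(2)$ they show that three integral weights couple exactly when two conditions are met. The three conjugacy classes must contain elements with product one, and a class in the first ${\rm U}(1)$-cohomology of the orbit of such a triple must vanish. This class is a character of the isotropy group. It is trivial when the three elements commute, and it produces the parity rule when they do not.

Now \eqref{eq:prv} is a statement about commuting triples. Put
\begin{equation}
\cT=\{\ \xi=(\xi_1,\xi_2,\xi_3)\in P^{\times3}\ |\ \xi_1+\xi_2+\xi_3=0\ \}\,.
\end{equation}
For $\xi\in\cT$, the elements $\exp(2\pi i\xi_a/k)$ of the simply connected group lie in one torus and have product one, so the first condition holds automatically. In higher rank, however, the isotropy group of a commuting triple can be disconnected, and a parity rule reappears.

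To say exactly where it appears, note that each $\cH_{\ov{\xi_a}}$ contains a unique line of extremal vectors of weight $\xi_a$. We call $\xi$ \emph{coupled} if some conformal block is non-zero on the product of these three lines, and we set
\begin{equation}\label{eq:C}
\cC_k=\{\ \xi\in\cT\ |\ \xi\text{ is coupled at level }k\ \}\,.
\end{equation}
If $(\lambda,w\mu,-\lambda-w\mu)$ is coupled, then $[\,\ov{\lambda+w\mu}\,]$ appears in $[\lambda]\ast[\mu]$.

In types $B_n$ and $D_n$, write $\xi_a=\sum_{s=1}^n\xi_a^s\,\eps_s$ in the usual orthonormal basis, and call $(\xi_1^s,\xi_2^s,\xi_3^s)$ the $s$-th \emph{column} of $\xi$. Suppose that $k=2m$. A column whose entries all lie in $m\Z$ has a \emph{pattern}, obtained by dividing by $m$ and reducing modulo $2$. The possible patterns are $000$, $011$, $101$ and $110$.

\begin{Def}\label{def:klein}
Let $k=2m$ with $m$ odd. A triple $\xi\in\cT$ is a \emph{Klein triple} if
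\begin{itemize}
\item in type $D_n$ $(n\ge4)$, all four patterns occur among its columns;
\item in type $B_n$ $(n\ge3)$, the three non-zero patterns occur among its columns;
\item in type $G_2$, we have $\ov{\xi_1}=\ov{\xi_2}=\ov{\xi_3}=m\theta$.
\end{itemize}
The set of Klein triples is denoted $\cK_k$. It is empty by definition in types $A$ and $C$, and whenever $k\not\equiv2\pmod 4$.
\end{Def}

In the orthogonal cases, the condition says that the three commuting elements act on some subspace of the vector representation as the regular representation of the Klein four-group. The positive statements in Theorem \ref{thm:prv} follow from

\begin{Thm}\label{thm:main}
Let $\g$ be classical or of type $G_2$. Then $\cC_k=\cT\setminus\cK_k$ for every $k\ge1$.
\end{Thm}

We add some words on the origin of the tools and on what remains open. The vanishing coefficients are computed from a formula of Walton, proved by Feingold and Fredenhagen \cite{FF}. The instances at levels two and three can also be read off from the adjoint fusion rules of Urichuk and Walton \cite{UW}, although they do not seem to have been compared with \eqref{eq:prv}. Pulling blocks back along a branched cover is familiar from permutation orbifolds \cite{Gu}, and its local form is the winding subalgebra of \cite{KW}. The embedding used in Section \ref{sec:flags} is the one behind level--rank duality \cite{Ha} and Pfaffian theta functions \cite{Be2}, and our transversality lemma is an elementary relative of those in \cite{BK,So}. For $F_4$ and $E_n$ we disprove the conjecture, and for $E_n$ we give a sufficient condition for coupling, but we do not determine $\cC_k$. Nor do we decide, for every Klein triple, whether the whole space of blocks vanishes.

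\medskip

Section \ref{sec:blocks} collects what we need about extremal vectors and conformal blocks. Section \ref{sec:sign} contains the obstruction and all the counterexamples. Blocks are constructed from rational covers in Section \ref{sec:covers} and from isotropic flags in Section \ref{sec:flags}. In Section \ref{sec:end} we treat $B_n$ and $G_2$ by folding and complete the proofs.

\section{Extremal vectors and conformal blocks}\label{sec:blocks}

We identify a Cartan subalgebra $\h\subset\g$ with its dual by the normalised form, so that $Q^\vee$ is spanned by the long roots. Root vectors are written $x_\alpha$, simple roots $\alpha_1,\dots,\alpha_r$ and fundamental weights $\omega_1,\dots,\omega_r$. The comarks are $a_j=(\omega_j,\theta)$, and we put $\omega_0=0$, $a_0=1$. A \emph{coweight} is an element $\eta$ of some Cartan subalgebra on which all roots take integer values. It defines a loop $t^\eta$ in the adjoint group $\Gad$. The affine algebra is $\gh=\g((t))\oplus\C c$, with
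\[
[x\phi,y\psi]=[x,y]\,\phi\psi+(x,y)\Res(\psi\,d\phi)\,c\,,\qquad x,y\in\g\,,\quad\phi,\psi\in\C((t))\,.
\]
By a \emph{level-$k$ module} we mean a $\gh$-module on which $c$ acts as $k$, in which every vector is killed by $t^N\g[[t]]$ for some $N$, and on which all $x_\alpha t^l$ are locally nilpotent. For fixed $\alpha$ the operators $x_\alpha t^l$ commute, so $x_\alpha\phi$ is then locally nilpotent for every Laurent series $\phi$.

\subsection*{Extremal vectors}

\begin{Def}\label{def:ext}
A non-zero vector $v$ in a level-$k$ module is \emph{extremal of weight} $\xi\in P$ if it has $\h$-weight $\xi$ and
\begin{equation}\label{eq:ext}
x_\alpha t^l\,v=0\qquad\text{whenever}\quad kl+(\alpha,\xi)\ge0\,.
\end{equation}
\end{Def}

\begin{Lem}\label{lem:ext}
An extremal vector of weight $\xi$ generates a submodule isomorphic to $\cH_{\ov\xi}$. In that submodule it is, up to a scalar, the only extremal vector of weight $\xi$.
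\end{Lem}

\begin{proof}
The simple reflections of $W\ltimes kQ^\vee$ lift to operators on any level-$k$ module, given by products of exponentials of Chevalley generators \cite[\S3.8]{Ka}. These operators preserve submodules. The number $kl+(\alpha,\xi)$ is the invariant pairing of the real root $\alpha+l\delta$ with the level-$k$ weight $\xi$. Hence the lift of a reflection $s$ takes extremal vectors of weight $\xi$ to extremal vectors of weight $s\xi$, and we may assume $\xi\in P_+^k$. Then \eqref{eq:ext} says that $v$ is killed by $x_{\alpha_1},\dots,x_{\alpha_r}$ and $x_{-\theta}t$. An integrable highest-weight module is irreducible \cite[Cor.\,10.4]{Ka}, and its highest-weight vector is unique up to a scalar.
\end{proof}

\subsection*{Blocks on the sphere}

Take distinct points $p_1,\dots,p_N\in\Pj^1$ with formal local coordinates $t_1,\dots,t_N$, and let $A$ be the ring of rational functions which are regular away from these points. Given level-$k$ modules $M_1,\dots,M_N$, Laurent expansion defines an action of $\g\otimes A$ on $M_1\otimes\dots\otimes M_N$. A \emph{block} is a linear form on this space which is invariant under $\g\otimes A$. We use two standard facts, for which see \cite{Be1}.
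\begin{itemize}
\item[(B1)] The blocks on $\cH_\lambda\otimes\cH_\mu\otimes\cH_{\nu^*}$ form a space of dimension $N_{\lambda\mu}^{\ \nu}$. Here $\nu^*$ is the highest weight of $V_\nu^*$.
\item[(B2)] There is a block on $\cH_0^{\otimes N}$ which is non-zero on the product $|0\rangle^{\otimes N}$ of the vacuum vectors. This is the propagation of vacua, \cite[Prop.\,2.3 and Cor.\,2.4]{Be1}.
\end{itemize}
For three-point blocks we fix points $z_1,z_2,z_3\in\C$ and the coordinates $t_a=z-z_a$.

\begin{Def}\label{def:coupled}
A triple $\xi\in\cT$ is \emph{coupled} at level $k$ if there are level-$k$ modules $M_a$, extremal vectors $v_a\in M_a$ of weight $\xi_a$, and a block on $M_1\otimes M_2\otimes M_3$ which is non-zero on $v_1\otimes v_2\otimes v_3$.
\end{Def}

By Lemma \ref{lem:ext} we can always shrink $M_a$ to $\cH_{\ov{\xi_a}}$, so this is the notion used in \eqref{eq:C}. Since $\ov{-\xi_3}=(\ov{\xi_3})^*$, fact (B1) gives
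\begin{equation}\label{eq:coupledN}
\xi\in\cC_k\quad\Longrightarrow\quad[\,\ov{\xi_1+\xi_2}\,]\ \text{ appears in }\ [\,\ov{\xi_1}\,]\ast[\,\ov{\xi_2}\,]\,.
\end{equation}

\subsection*{Twisting by loops}

The group $\Gad(\C((t)))$ acts on $\gh$ by the automorphisms which fix $c$ and are given on $\g((t))$ by
\begin{equation}\label{eq:twist}
\widehat\Gamma(x)={\rm Ad}_\Gamma(x)+\Res(\Gamma^{-1}d\Gamma,x)\,c\,.
\end{equation}
For a module $M$, let $M^\Gamma$ be the same space with $x$ acting as $\widehat\Gamma(x)$. Then $M^{\Gamma\Gamma'}=(M^\Gamma)^{\Gamma'}$. For a coweight $\eta\in\h$, the loop $t^\eta$ acts by
\[
x_\alpha t^l\mapsto x_\alpha t^{l+(\alpha,\eta)}\,,\qquad h\mapsto h+(\eta,h)\,c\quad(h\in\h)\,.
\]
We write $\cH^\eta$ for the twist of the \emph{level-one} vacuum module by $t^\eta$, and $|\eta\rangle\in\cH^\eta$ for the image of the vacuum. Thus $\cH^\eta$ is a level-one module, $|\eta\rangle$ has weight $\eta$, and
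\begin{equation}\label{eq:eta}
x_\alpha t^l\,|\eta\rangle=0\qquad\text{whenever}\quad l+(\alpha,\eta)\ge0\,.
\end{equation}

Let now $\Gamma\in\Gad(A)$ have expansion $\Gamma_a$ at $p_a$. For $x\in\g\otimes A$, the residues of $(\Gamma^{-1}d\Gamma,x)$ at the points $p_a$ sum to zero. So $x$ acts on $\bigotimes_aM_a^{\Gamma_a}$ as ${\rm Ad}_\Gamma(x)$ acts on $\bigotimes_aM_a$, and \emph{the two tensor products have the same blocks}. We draw two conclusions.

\begin{Lem}\label{lem:shift}
Let $\eta_1,\eta_2,\eta_3\in\h$ be coweights with sum zero. Then $\xi\in\cT$ is coupled at level $k$ if and only if $(\xi_a+k\eta_a)_{a=1,2,3}$ is.
\end{Lem}

\begin{proof}
The function $\Gamma=\prod_a(z-z_a)^{\eta_a}$ is regular at infinity, so it lies in $\Gad(A)$. Its expansion $\Gamma_a$ multiplies $x_\alpha$ by $t_a^{(\alpha,\eta_a)}$ times an invertible power series, and sends $h\in\h$ to $h+(\eta_a,h)c$. Hence $M_a^{\Gamma_a}$ is a level-$k$ module, in which an extremal vector of $M_a$ of weight $\xi_a$ is extremal of weight $\xi_a+k\eta_a$. The converse follows on replacing $\eta_a$ by $-\eta_a$.
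\end{proof}

\begin{Prop}\label{prop:vac}
Let $\eta_1,\dots,\eta_N$ be coweights, not necessarily in a common Cartan subalgebra. Suppose that there is a $\Gamma\in\Gad(A)$ with
\[
\Gamma_a\in\Gad(\C[[t_a]])\cdot t_a^{\eta_a}\qquad\text{for }a=1,\dots,N\,.
\]
Then some block on $\bigotimes_a\cH^{\eta_a}$ is non-zero on $\bigotimes_a|\eta_a\rangle$.
\end{Prop}

\begin{proof}
Let $\cH_0$ be the level-one vacuum module and let $\kappa\in\Gad(\C[[t]])$. By \eqref{eq:twist}, $\widehat\kappa$ preserves $\g[[t]]$. So $\cH_0^\kappa$ is irreducible of level one, and $\g[[t]]$ kills its vector $|0\rangle$. Therefore $\cH_0^\kappa\cong\cH_0$ by an isomorphism fixing $|0\rangle$. It follows that $\cH_0^{\Gamma_a}\cong\cH^{\eta_a}$, with $|0\rangle$ going to $|\eta_a\rangle$. The block in (B2) is also a block on $\bigotimes_a\cH_0^{\Gamma_a}$, and it has the required property.
\end{proof}

\section{The parity obstruction}\label{sec:sign}

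We need the following case of Walton's formula. The zero-weight space of $V_\lambda$ is denoted $V_\lambda(0)$.

\begin{Thm}[\cite{FF}]\label{thm:FF}
Let $\lambda,\mu\in P_+^k$, and suppose that $0$ is a weight of $V_\lambda$. Then $N_{\lambda\mu}^{\ \mu}$ is the dimension of
\[
\bigl\{\ v\in V_\lambda(0)\ \big|\ x_{\alpha_j}^{(\mu,\alpha_j^\vee)+1}v=0\ \text{ for }1\le j\le r\,,\quad x_\theta^{k-(\mu,\theta)+1}v=0\ \bigr\}\,.
\]
\end{Thm}

\subsection*{A sign character}

Assume that $\g$ is not of type $A$ or $C$. (We regard $B_2$ as $C_2$ and $D_3$ as $A_3$.) Then $\theta$ is a fundamental weight, $\theta=\omega_i$ say. The root $\alpha:=\alpha_i$ is long, because $(\alpha,\alpha)/2=(\alpha,\theta)$ is an integer. Hence $(\beta,\theta)$ is the coefficient of $\alpha$ in any root $\beta$. It defines a grading $\g=\g_{-2}\oplus\dots\oplus\g_2$ with $\g_{\pm2}=\C x_{\pm\theta}$.

Let $\sigma$ be the involution ${\rm Ad}\exp(\pi i\theta)$. Its eigenspaces for $+1$ and $-1$ are
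\[
\mathfrak s=\g_{-2}\oplus\g_0\oplus\g_2\,,\qquad\mathfrak p=\g_{-1}\oplus\g_1\,.
\]
Let $S\subset\Gad$ be the connected subgroup with Lie algebra $\mathfrak s$, and let $O=\Gad\cdot x_\theta$ be the minimal nilpotent orbit. Choose an $\mathfrak{sl}_2$-triple $(e,h,f)$ with $e\in\C x_\alpha$ and $f\in\C x_{-\alpha}$, and put
\[
y=h+e-f\,.
\]
This is a non-zero nilpotent element of the $\mathfrak{sl}_2$ of a long root, so $y\in O$.

\begin{Lem}\label{lem:sign}
The $S$-orbit of the line $\C y$ is dense in $\Pj(O)$, and some element of $S$ sends $y$ to $-y$.
\end{Lem}

\begin{proof}
Let $\mathfrak q\subset\g$ be the stabiliser of $\C y$. The lines $\C y$ and $\C\sigma(y)=\C(h-e+f)$ are distinct, so the ${\rm SL}_2$ of $\alpha$ moves them to $\C e$ and $\C f$. As $\alpha$ is long, the stabiliser of $\C e$ contains $\h$ and all $x_\beta$ with $(\beta,\alpha)\ge0$. Likewise that of $\C f$ contains all $x_\beta$ with $(\beta,\alpha)\le0$. Hence $\mathfrak q+\sigma(\mathfrak q)=\g$. For $u,u'\in\mathfrak q$ we have
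\[
u+\sigma(u')=(u-u')+(u'+\sigma(u'))\in\mathfrak q+\mathfrak s\,.
\]
So $\mathfrak q+\mathfrak s=\g$, and the orbit is open in the irreducible variety $\Pj(O)$.

The $\g_0$-modules $\g_{\pm1}$ are irreducible, since the grading is defined by a single simple root \cite{ABS}. They are inequivalent, and the reflection in $\theta$ exchanges their weights. Thus $\mathfrak p$ is an irreducible $S$-module. Its weights $\pm\alpha$ have maximal length, so they are conjugate under the Weyl group of $S$. After correcting a representative by an element of the maximal torus, we find $n\in S$ with $n(e)=f$, $n(h)=-h$ and $n(f)\in\C e$. The relation $[e,f]=h$ forces $n(f)=e$, and so $n(y)=-y$.
\end{proof}

\begin{Prop}\label{prop:parity}
Suppose that $\g$ is not of type $A$ or $C$, and let $k=2m$. Then
\[
N_{m\theta,\,m\theta}^{\ m\theta}=\begin{cases}1&\text{if $m$ is even,}\\0&\text{if $m$ is odd.}\end{cases}
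\]
In particular, \eqref{eq:prv} fails for all $k\equiv2\pmod4$.
\end{Prop}

\begin{proof}
Apply Theorem \ref{thm:FF} with $\lambda=\mu=m\theta$. The condition $x_\alpha^{m+1}v=0$ is empty, because $(m+1)\alpha$ is longer than any weight of $V_{m\theta}$. The other conditions say that $v$ is killed by $x_\theta$ and by the $x_{\alpha_j}$ with $j\ne i$. As $v$ has weight zero, it is then also killed by the opposite root vectors. Together with $\h$, all these generate $\mathfrak s$. So the coefficient equals $\dim V_{m\theta}^S$.

The module $V_{m\theta}$ is self-dual, and it is the span of the powers $x^m\in{\rm Sym}^m\g$ with $x\in O$. It is therefore isomorphic to the space of restrictions to $O$ of homogeneous polynomials of degree $m$ on $\g$. By Lemma \ref{lem:sign}, an $S$-invariant function $\phi$ in this space is determined by $\phi(y)$, and
\[
\phi(y)=\phi(-y)=(-1)^m\phi(y)\,.
\]
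Hence $\dim V_{m\theta}^S\le1$, and the dimension is zero for odd $m$. For even $m$, the invariant $x\mapsto(x,\sigma(x))^{m/2}$ is non-zero, since $(y,\sigma(y))=4$.

Finally, $-\alpha=w\theta$ for some $w\in W$, and $m\theta+w(m\theta)=s_\alpha(m\theta)$. So \eqref{eq:prv} would require $[m\theta]$ to appear in $[m\theta]\ast[m\theta]$.
\end{proof}

\begin{Rem}
The isotropy group of $\C y$ in $S$ acts on this line by a character. It takes values in $\{\pm1\}$, since $(y,\sigma(y))\neq0$, and it is non-trivial by Lemma \ref{lem:sign}. It thus defines a flat line bundle on the open orbit, and the coupling exists exactly when the $m$-th power of this bundle is trivial. This is an obstruction of the kind found in \cite{RS}, where the orbit is ${\rm SO}(3)$. The cases $m=1,2$ also show that fusion rules fail to be saturated in type $D$, in contrast with tensor products of that type \cite{OA}.
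\end{Rem}

\subsection*{Klein triples}

\begin{Prop}\label{prop:klein}
A Klein triple is not coupled.
\end{Prop}

\begin{proof}
Let $k=2m$ with $m$ odd. For $G_2$, the claim follows from Proposition \ref{prop:parity} and (B1).

In types $D_n$ and $B_n$, select one column for each pattern required by Definition \ref{def:klein}. The roots involving only the selected coordinates generate a subalgebra $\g'$, which is $\so(8)$ or $\so(7)$, and whose normalised form is the restriction of that of $\g$. Let $\xi'_a$ be the projection of $\xi_a$ to these coordinates. An extremal vector of weight $\xi_a$ is extremal of weight $\xi_a'$ for $\widehat{\g'}$, and a block for $\g$ is a block for $\g'$. So if $\xi$ is coupled, then so is $\xi'$.

The integer vector $\xi'_a/m$ has exactly two odd entries, in positions $s$ and $s'$ say. Write $\xi'_a/m=\eps_s+\eps_{s'}+2\beta=\eps_s-\eps_{s'}+2(\beta+\eps_{s'})$ with $\beta$ integral. One of $\beta$ and $\beta+\eps_{s'}$ has even coordinate sum, and so lies in the coroot lattice $Q'^\vee$ of $\g'$. Therefore
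\begin{equation}\label{eq:kleinclass}
\xi'_a\in m\cdot(\text{a long root})+2m\,Q'^\vee\,.
\end{equation}
All three $\xi_a'$ are thus represented by $m$ times the highest root of $\g'$. By \eqref{eq:coupledN} and Proposition \ref{prop:parity}, $\xi'$ is not coupled.
\end{proof}

\subsection*{The exceptional algebras at level three}

\begin{Prop}\label{prop:three}
In types $F_4$, $E_6$, $E_7$ and $E_8$, statement \eqref{eq:prv} fails for $k=3$.
\end{Prop}

\begin{proof}
Each of these algebras has a long simple root $\alpha_j$ with $a_j=3$. Apply Theorem \ref{thm:FF} with $\lambda=\theta$ and $\mu=\omega_j$. A vector in the space described there is an element of $\h$ on which $\theta$ and all $\alpha_{j'}$ with $j'\neq j$ vanish, so it is zero. Hence $[\omega_j]$ does not appear in $[\omega_j]\ast[\theta]$. On the other hand, $-\alpha_j\in W\theta$ and $\omega_j-\alpha_j=s_{\alpha_j}(\omega_j)$.
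\end{proof}

\section{Couplings from rational covers}\label{sec:covers}

In this section $\g$ is simply laced, so that weights and coweights coincide. For $\xi\in P$ write
\[
\ov\xi=\sum_{j=0}^rn_j\,\omega_j\,,\qquad\sum_{j=0}^rn_j\,a_j=k\,.
\]
Let $\pi(\xi)$ be the partition of $k$ in which each $j$ contributes $n_j$ parts equal to $a_j$. We say that three partitions of $k$ are \emph{rational} if they are the lists of ramification indices, over $z_1,z_2,z_3$, of a map $f:\Pj^1\to\Pj^1$ of degree $k$. The map may have further branch points.

\subsection*{Splitting an extremal vector over the sheets}

\begin{Lem}\label{lem:pieces}
Let $e_p$ be the parts of $\pi(\xi)$. There are weights $\nu_p\in P$ with $\sum_p\nu_p=\xi$ such that, for every root $\alpha$ and every $l\in\Z$,
\[
kl+(\alpha,\xi)\ge0\quad\Longrightarrow\quad e_p\,l+(\alpha,\nu_p)\ge0\ \text{ for all }p\,.
\]
\end{Lem}

\begin{proof}
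Write $\xi=u(\ov\xi)+k\beta$ with $u\in W$ and $\beta\in Q^\vee$. To a part contributed by $j$ assign $\nu_p=u(\omega_j)+a_j\beta$. These weights sum to $\xi$. With $\alpha'=u^{-1}(\alpha)$ and $l'=l+(\alpha,\beta)$, we have
\[
e_p\,l+(\alpha,\nu_p)=c_j:=a_j\,l'+(\alpha',\omega_j)\,,\qquad kl+(\alpha,\xi)=\sum_jn_j\,c_j\,.
\]
The affine function $l'+(\alpha',\cdot)$ has no zero inside the fundamental alcove, whose vertices are the points $\omega_j/a_j$. So the $c_j$ are all non-negative or all non-positive. In either case, $\sum_jn_jc_j\ge0$ implies that $c_j\ge0$ whenever $n_j>0$.
\end{proof}

\begin{Thm}\label{thm:cover}
Let $\g$ be simply laced and $\xi\in\cT$. If the partitions $\pi(\xi_1),\pi(\xi_2),\pi(\xi_3)$ are rational, then $\xi$ is coupled.
\end{Thm}

\begin{proof}
Let $f$ be a map with these ramification indices. Match the points $p\in f^{-1}(z_a)$ with the parts $e_p$ of $\pi(\xi_a)$, and let $\nu_p$ be the weights of Lemma \ref{lem:pieces}. At each such $p$ choose a formal coordinate $u_p$ with $f-z_a=u_p^{e_p}$. Choose also a global coordinate $w$ on the source in which all these points have finite values $w_p$.

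The sum of the $\nu_p$ over the three fibres is $\xi_1+\xi_2+\xi_3=0$. Hence
\[
\Gamma=\prod_p(w-w_p)^{\nu_p}
\]
is regular at $w=\infty$, and it satisfies the hypothesis of Proposition \ref{prop:vac} on the source sphere. We obtain a level-one block $\Psi$ on $\bigotimes_p\cH^{\nu_p}$ which is non-zero on $\bigotimes_p|\nu_p\rangle$.

Now put
\[
M_a=\bigotimes_{p\in f^{-1}(z_a)}\cH^{\nu_p}\,,\qquad v_a=\bigotimes_{p\in f^{-1}(z_a)}|\nu_p\rangle\,,
\]
and let $x\phi(t_a)$ act on $M_a$ as the sum over $p$ of the operators $x\phi(u_p^{e_p})$. The substitution $t_a=u_p^{e_p}$ multiplies residues by $e_p$, so $M_a$ is a module of level $\sum_pe_p=k$. The element $x_\alpha t_a^l$ acts as a sum of the commuting locally nilpotent operators $x_\alpha u_p^{e_pl}$. By \eqref{eq:eta} and Lemma \ref{lem:pieces}, the vector $v_a$ is extremal of weight $\xi_a$.

A rational function with poles only at $z_1,z_2,z_3$ pulls back to one with poles only at the points $p$. So $\Psi$ is a three-point block on $M_1\otimes M_2\otimes M_3$, and it is non-zero on $v_1\otimes v_2\otimes v_3$.
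\end{proof}

\subsection*{Existence of covers}

To decide which ramification data occur is Hurwitz's existence problem, see \cite{EKS}. We only need an easy case.

\begin{Lem}\label{lem:hurwitz}
Three partitions of $k$ with all parts at most $2$ are rational if $k\not\equiv2\pmod4$, or if some part equals $1$.
\end{Lem}

\begin{proof}
By Riemann's existence theorem and the Riemann--Hurwitz formula, it suffices to give a list of permutations $\tau_1,\dots,\tau_N\in S_k$ with the following properties. Their product is one, they generate a transitive group, $\tau_1,\tau_2,\tau_3$ have the prescribed cycle types, and
\[
\sum_{b=1}^N\bigl(k-\text{number of cycles of }\tau_b\bigr)=2k-2\,.
\]
Replacing a neighbouring pair $(\tau,\tau')$ by $(\tau\tau'\tau^{-1},\tau)$ preserves the product, the group and the cycle types. So we may reorder such a list at will. Two operations preserve rationality.

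\emph{Splitting a part $2$ into $1+1$.} Write the permutation concerned as the product of that transposition and the remaining cycles, and enter the two factors in the list separately.

\emph{Taking the union of two triples, of degrees $k$ and $k'$.} Let the two lists act on disjoint sets and multiply them term by term, padding with identities if necessary. Then append two copies of a transposition which joins the two sets. The new sum is $(2k-2)+(2k'-2)+2=2(k+k')-2$.

We start from four lists:
\[
\begin{array}{lll}
k=1:&{\rm id},\ {\rm id},\ {\rm id}&\text{of types }(1),(1),(1)\,,\\
k=2:&(12),\ (12),\ {\rm id}&\text{of types }(2),(2),(1,1)\,,\\
k=3:&(12),\ (12),\ (13),\ (13)&\text{of types }(2,1),(2,1),(2,1)\,,\\
k=4:&(12)(34),\ (13)(24),\ (14)(23)&\text{of types }(2,2),(2,2),(2,2)\,.
\end{array}
\]
Take the union of $\lfloor k/4\rfloor$ copies of the last triple and, if $4\nmid k$, the triple whose degree is the remainder of $k$ modulo $4$. Up to the order of the three partitions, every triple allowed in the statement arises from this one by splitting parts.
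\end{proof}

\begin{Prop}\label{prop:AD}
In type $A_n$ every $\xi\in\cT$ is coupled. In type $D_n$, a triple $\xi\in\cT$ is coupled if $k\not\equiv2\pmod4$, or if some $\xi_a$ has half-integer coordinates.
\end{Prop}

\begin{proof}
In type $A_n$ all comarks are $1$, and in type $D_n$ they are at most $2$. If $\xi_a$ has half-integer coordinates, then so does $\ov{\xi_a}$. It then involves a spinor node, which has comark $1$. Now use Lemma \ref{lem:hurwitz} and Theorem \ref{thm:cover}.
\end{proof}

\section{Couplings from isotropic flags}\label{sec:flags}

Two cases are treated together in this section:
\begin{itemize}
\item[(C)] $\g=\mathfrak{sp}(2n)$ with $n\ge2$, $k$ is arbitrary, and $m=k$;
\item[(D)] $\g=\so(2n)$ with $n\ge4$, $k=2m$ with $m$ odd, and all $\xi_a$ have integer coordinates.
\end{itemize}
Let $V$ be the defining representation. It has a basis of vectors $b_s$ of weight $\eps_s$, for $s=\pm1,\dots,\pm n$, where $\eps_{-s}=-\eps_s$ and $b_s$ pairs non-trivially only with $b_{-s}$. We write a weight as $\xi=\sum_{s>0}\xi^s\eps_s$ with $\xi^s\in\Z$, and put $\xi^{-s}=-\xi^s$. Every root has the form $\alpha=\eps_s-\eps_{s'}$ with $s\ne s'$. Since $(\eps_s,\eps_s)$ is $\frac12$ in case (C) and $1$ in case (D), in both cases
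\begin{equation}\label{eq:both}
kl+(\alpha,\xi)\ge0\quad\Longleftrightarrow\quad2ml+\xi^s-\xi^{s'}\ge0\,.
\end{equation}

Let $F$ be a space of dimension $2m$ with a non-degenerate bilinear form, alternating in case (C) and symmetric in case (D). Then $V\otimes F$ carries a symmetric form, and
\[
\g\subset\gt:=\so(V\otimes F)\,.
\]
The normalised form $\frac12\tr_{V\otimes F}$ of $\gt$ restricts to $m\tr_V$. In both cases this is $k$ times the normalised form of $\g$. So $\gh$ acts with central charge $k$ on any level-one module of the affine algebra of $\gt$.

\subsection*{Extremal vectors from a flag}

An \emph{isotropic flag} is a complete flag $F^0\subset F^1\subset\dots\subset F^{2m}=F$ with $(F^j)^\perp=F^{2m-j}$. Choose a basis $f_1,\dots,f_{2m}$ such that $f_1,\dots,f_j$ span $F^j$, and such that $f_j$ pairs non-trivially only with $f_{2m+1-j}$. For $d\in\Z$ put
\[
\eta_j(d)=\Bigl\lfloor\frac{d+2m-j}{2m}\Bigr\rfloor\,,\qquad j=1,\dots,2m\,.
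\]
These functions are non-decreasing in $d$, and they satisfy
\begin{equation}\label{eq:floor}
\eta_j(d+2m)=\eta_j(d)+1\,,\qquad\sum_j\eta_j(d)=d\,,\qquad\eta_{2m+1-j}(-d)=-\eta_j(d)\,.
\end{equation}
Given a weight $\xi$, let $\eta$ be the operator on $V\otimes F$ which multiplies $b_s\otimes f_j$ by $\eta_j(\xi^s)$. By the last identity in \eqref{eq:floor} it lies in $\gt$, and it is a coweight of $\gt$.

\begin{Lem}\label{lem:flagext}
The module $\cH^\eta$ of the affine algebra of $\gt$ restricts to a level-$k$ module of $\gh$, in which $|\eta\rangle$ is extremal of weight $\xi$.
\end{Lem}

\begin{proof}
We use the Cartan subalgebra of $\gt$ which is diagonal in the basis $b_s\otimes f_j$. It contains $\h$ and $\eta$. For $h\in\h$, the eigenvalue of $h$ on $|\eta\rangle$ is
\[
\tfrac12\tr_{V\otimes F}(\eta h)=\tfrac12\sum_s\sum_j\eta_j(\xi^s)\,\eps_s(h)=\sum_{s>0}\xi^s\,\eps_s(h)=\xi(h)\,.
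\]

Let $\alpha=\eps_s-\eps_{s'}$ be a root of $\g$. As an element of $\gt$, the vector $x_\alpha$ is a sum of root vectors $x_{\widetilde\alpha}$, each sending some $b_{s'}\otimes f_j$ to a multiple of $b_s\otimes f_j$. They all map $V\otimes F$ into $\langle b_s,b_{-s'}\rangle\otimes F$ and kill this subspace, so they commute. Hence $x_\alpha t^l$ is locally nilpotent on $\cH^\eta$. Moreover,
\[
l+(\widetilde\alpha,\eta)=l+\eta_j(\xi^s)-\eta_j(\xi^{s'})=\eta_j(\xi^s+2ml)-\eta_j(\xi^{s'})\,.
\]
By \eqref{eq:both} and monotonicity, this is non-negative whenever $kl+(\alpha,\xi)\ge0$. So \eqref{eq:ext} follows from \eqref{eq:eta}.
\end{proof}

\subsection*{Trivialising bundles on the sphere}

Place an isotropic flag $F_a^\bullet$, with an adapted basis $f_{a,j}$, at each of the points $z_a$. For $d\in\Z$ define the lattice
\[
L_a(d)=\bigoplus_{j=1}^{2m}t_a^{-\eta_j(d)}\,\C[[t_a]]\,f_{a,j}\ \subset\ F((t_a))\,.
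\]
It depends only on the flag. For $0\le d\le2m$ it equals $F[[t_a]]+t_a^{-1}F_a^d$. By \eqref{eq:floor}, we have $L_a(d+2m)=t_a^{-1}L_a(d)$, and $L_a(-d)$ is the dual lattice of $L_a(d)$.

For $d=(d_1,d_2,d_3)\in\Z^3$, let $E(d)$ be the vector bundle on $\Pj^1$ which agrees with $F\otimes\cO$ away from the three points, and whose formal sections at $z_a$ are $L_a(d_a)$. It has degree $d_1+d_2+d_3$, and its dual is $E(-d)$.

\begin{Lem}\label{lem:trivial}
Let $\xi\in\cT$. Suppose that the three flags can be chosen so that $E(\xi_1^s,\xi_2^s,\xi_3^s)$ is trivial for $s=1,\dots,n$. Then $\xi$ is coupled.
\end{Lem}

\begin{proof}
A trivialisation of the $s$-th bundle is an element $\Gamma_s\in{\rm GL}(F\otimes A)$ which maps $L_a(\xi_a^s)$ onto $F[[t_a]]$ for $a=1,2,3$. Let $\Gamma$ act on $b_s\otimes F$ by $\Gamma_s$, and on $b_{-s}\otimes F$ by the inverse of its adjoint. Then $\Gamma\in{\rm SO}(V\otimes F)(A)$.

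Let $\eta_a$ be the coweight defined by $\xi_a$ and the $a$-th basis. By construction and the last identity in \eqref{eq:floor}, the product $\Gamma\,t_a^{-\eta_a}$ lies in ${\rm SO}(V\otimes F)(\C[[t_a]])$. Proposition \ref{prop:vac}, applied to $\gt$, gives a block which is non-zero on $|\eta_1\rangle\otimes|\eta_2\rangle\otimes|\eta_3\rangle$. It is in particular invariant under $\g\otimes A$, and Lemma \ref{lem:flagext} completes the proof.
\end{proof}

In case (C), the variety of isotropic flags is irreducible. In case (D) it has two components, distinguished by the family to which the maximal isotropic subspace $F^m$ belongs. We recall three facts about these families. They are exchanged by ${\rm O}(F)$. An isotropic subspace of dimension less than $m$ lies in members of both. Two complementary maximal isotropic subspaces belong to different families when $m$ is odd.

\begin{Lem}\label{lem:generic}
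Let $d_1+d_2+d_3=0$. Fix a component of the variety of isotropic flags at each of the three points. In case (D), if $d$ has a non-zero pattern, assume that the components at the two points where the pattern has a $1$ are different. Then $E(d)$ is trivial for all triples of flags in a dense open subset of the product of these components.
\end{Lem}

\begin{proof}
Let $r_a\in\{0,\dots,2m-1\}$ be the residue of $d_a$ modulo $2m$, and write $r_1+r_2+r_3=2mq$ with $q\in\{0,1,2\}$. Then $E(d)\cong E(r)\otimes\cO(-q)$. If $q=0$, this bundle is trivial. If $q=2$, then all $r_a$ are positive and $d$ has no pattern. We then pass to the dual bundle $E(-d)$, whose residues $2m-r_a$ sum to $2m$. So we may assume $q=1$.

A bundle of degree zero on $\Pj^1$ is trivial if and only if its twist by $\cO(-1)$ has no sections. The sections of $E(r)\otimes\cO(-2)$ are those of $E(r)$ which vanish to second order at infinity. They are the functions $\sum_a\phi_a/(z-z_a)$ with $\phi_a\in F_a^{r_a}$ and $\phi_1+\phi_2+\phi_3=0$. Hence $E(d)$ is trivial if and only if
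\begin{equation}\label{eq:direct}
F=F_1^{r_1}\oplus F_2^{r_2}\oplus F_3^{r_3}\,.
\end{equation}
This is an open condition on an irreducible variety, so it is enough to find one solution.

Take a basis of $F$ indexed by $\Z/2m$, in which the $j$-th vector pairs non-trivially only with the $(j+m)$-th. Cut the cycle $\Z/2m$ into three arcs of lengths $r_1,r_2,r_3$. An arc of length at most $m$ spans an isotropic subspace. A longer arc spans the orthogonal complement of the span of an arc of length less than $m$. So each of the three spans is a member of an isotropic flag, and \eqref{eq:direct} holds for these flags. This settles case (C).

In case (D) we must also reach the prescribed components. If $r_a\ne m$, the $a$-th span is a member of flags in both components. If exactly one $r_a$ equals $m$, we first apply an element of ${\rm O}(F)$ to all three spans, so as to put that one in the prescribed family. If two of the $r_a$ equal $m$, then the third is $0$ and $d$ has a non-zero pattern. The two maximal isotropic spans are complementary, so they lie in different families. By our assumption, an element of ${\rm O}(F)$ moves both to the prescribed families.
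\end{proof}

\begin{Prop}\label{prop:CD}
In case (C) every $\xi\in\cT$ is coupled. In case (D) every $\xi$ which is not a Klein triple is coupled.
\end{Prop}

\begin{proof}
In case (C), apply Lemma \ref{lem:generic} to each of the $n$ columns of $\xi$. The resulting dense open sets have a common point, so Lemma \ref{lem:trivial} applies.

In case (D), one of the four patterns does not occur among the columns of $\xi$. We may assume that the missing pattern is non-zero. Indeed, if it is $000$, apply Lemma \ref{lem:shift} with $\eta_1=-\eta_2=\frac12(\eps_1+\dots+\eps_n)$ and $\eta_3=0$. This adds $(m,-m,0)$ to every column. The coordinates remain integers, and the missing pattern becomes $110$.

Let $a$ be the position of the $0$ in the missing pattern. Take the flag at $z_a$ from one component, and the other two flags from the other component. Each non-zero pattern which does occur has a $1$ in position $a$ and in exactly one other position. So Lemma \ref{lem:generic} applies to every column, and we conclude as in case (C).
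\end{proof}

\section{The PRV fusion rule}\label{sec:end}

Propositions \ref{prop:klein}, \ref{prop:AD} and \ref{prop:CD} together give
\begin{equation}\label{eq:ACD}
\cC_k=\cT\setminus\cK_k\qquad\text{in types }A_n,\ C_n\text{ and }D_n\,.
\end{equation}
The two remaining cases of Theorem \ref{thm:main} are reduced to type $D$.

\subsection*{Folding}

Let $\g\subset\gt$ now be one of the inclusions $B_n\subset D_{n+1}$ $(n\ge3)$ and $G_2\subset D_4$, where $\g$ is the fixed subalgebra of a diagram automorphism. The normalised form of $\gt$ restricts to that of $\g$, and we have an orthogonal decomposition $\widetilde\h=\h\oplus\h^\perp$ of the Cartan subalgebra of $\gt$. Each root vector $x_\alpha$ of $\g$ is a sum of commuting root vectors $x_{\widetilde\alpha}$ of $\gt$, where $\widetilde\alpha$ projects to $\alpha$. So a level-$k$ module for $\gt$ is also one for $\g$.

\begin{Lem}\label{lem:fold}
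Let $\xi\in\cT$. Suppose that $y_1,y_2,y_3\in\h^\perp$ have sum zero, that $(y_a,y_a)\le\frac13$, and that each $\widetilde\xi_a=\xi_a+y_a$ is a weight of $\gt$. If $\widetilde\xi$ is coupled for $\gt$, then $\xi$ is coupled for $\g$.
\end{Lem}

\begin{proof}
It suffices to show that an extremal vector of weight $\widetilde\xi_a$ for $\gt$ is extremal of weight $\xi_a$ for $\g$. Let $kl+(\alpha,\xi_a)\ge0$, and let $\widetilde\alpha$ project to $\alpha$. By the Cauchy--Schwarz inequality,
\[
kl+(\widetilde\alpha,\widetilde\xi_a)=kl+(\alpha,\xi_a)+(\widetilde\alpha,y_a)\ge-\sqrt{2/3}>-1\,.
\]
The left-hand side is an integer, so it is non-negative. Hence $x_{\widetilde\alpha}t^l$ kills the vector, and so does $x_\alpha t^l$.
\end{proof}

\begin{Prop}\label{prop:BG}
In types $B_n$ $(n\ge3)$ and $G_2$, every $\xi\in\cT\setminus\cK_k$ is coupled.
\end{Prop}

\begin{proof}
By \eqref{eq:ACD}, it is enough to find a lift $\widetilde\xi$ as in Lemma \ref{lem:fold} which is not a Klein triple.

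\emph{Type $B_n$.} Here $\h^\perp=\C\eps_{n+1}$. Either none or exactly two of the $\xi_a$ have half-integer coordinates. In the first case take all $y_a=0$. This adds a zero column, so $\widetilde\xi$ is a Klein triple if and only if $\xi$ is. In the second case take $y_a=\frac12\eps_{n+1}$ and $-\frac12\eps_{n+1}$ for these two weights, and $y_a=0$ for the third. Then no column of $\widetilde\xi$ has a pattern.

\emph{Type $G_2$.} Triality fixes the fundamental weight $\widetilde\omega_2=\theta$ of $D_4$ and permutes the other three. Write the latter as $\varpi+u_1$, $\varpi+u_2$, $\varpi+u_3$ with $\varpi\in\h$ and $u_j\in\h^\perp$. Then $P=\Z\varpi+\Z\theta$, the $u_j$ sum to zero, and $(u_j,u_j)=\frac13$. A weight $c\,\varpi+c'\theta$ therefore lifts with $y=0$ if $c\equiv0$, with $y=u_j$ if $c\equiv1$, and with $y=-u_j$ if $c\equiv2$ modulo $3$, for any $j$. The three residues attached to $\xi$ sum to zero. Up to order, we can thus take $(y_1,y_2,y_3)$ to be one of $(0,0,0)$, $(0,u_1,-u_1)$ and $\pm(u_1,u_2,u_3)$.

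Suppose that this lift is a Klein triple, with $k=2m$. Let $\widetilde Q$ be the root lattice of $D_4$. By \eqref{eq:kleinclass}, each $\widetilde\xi_a$ lies in $m\widetilde Q$ but not in $2m\widetilde Q$. The projection of $\widetilde Q$ to $\h^\perp$ is the hexagonal lattice spanned by the images of the three outer simple roots, and its non-zero vectors have square length at least $\frac43$. Hence $y_a=0$. So $\xi_a/m$ lies in $\widetilde Q\cap\h=Q^\vee$ but not in $2Q^\vee$. The lattice $Q^\vee$ is of type $A_2$, and each non-zero class in $Q^\vee/2Q^\vee$ contains a long root of $G_2$. It follows that $\ov{\xi_a}=m\theta$ for all $a$. Thus $\xi\in\cK_k$, contrary to our assumption.
\end{proof}

Combining \eqref{eq:ACD} with Propositions \ref{prop:klein} and \ref{prop:BG}, we have proved

\medskip\noindent
{\bf Theorem \ref{thm:main}.} \emph{Let $\g$ be classical or of type $G_2$. Then $\cC_k=\cT\setminus\cK_k$ for every $k\ge1$.}

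\medskip

Whenever $\cK_k$ is empty for such a $\g$, the triple $(\lambda,w\mu,-\lambda-w\mu)$ is therefore coupled for all $\lambda,\mu\in P_+^k$ and $w\in W$, and \eqref{eq:coupledN} gives \eqref{eq:prv}. This covers types $A$ and $C$ at all levels, and types $B$, $D$ and $G_2$ at the levels $k\not\equiv2\pmod4$. The failures at $k\equiv2\pmod4$ are Proposition \ref{prop:parity}, and those at $k=3$ are Proposition \ref{prop:three}. This completes the proof of Theorem \ref{thm:prv}.

\end{document}
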